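\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\fa}{fa}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Efficient estimation of interventional means in causal graphical models with more variables than observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The restrictions encoded in a causal graph reduce the variance with which an interventional mean can be estimated. Existing theory quantifies this gain for a fixed graph as the sample size $n$ grows. Realizing it requires an estimate of one conditional law per vertex, so one might expect it to be lost once the number $d$ of vertices is comparable to $n$. We show that it survives far beyond this point. Consider any graph with hidden variables and any identified interventional mean. Suppose that the observed variables take boundedly many values, that districts and parent sets have bounded size, and that conditional probabilities are bounded below. We construct an estimator that attains the efficiency bound, with valid Wald intervals, uniformly over graphs, interventions and laws, whenever $\log d=o(n)$. No weak dependence condition is imposed. Maximum likelihood can fail as soon as $d$ is much larger than $n$, and every estimator can fail when $\log d$ exceeds a constant multiple of $n$. Without hidden variables we prove that the ordinary plug-in g-formula is efficient, with an explicit second order term that does not depend on $d$. For continuous variables whose conditional densities have H\"older smoothness $s$ in $w$ parental coordinates, we show that the critical number of vertices is $n^{2s/w-1}$, up to a logarithmic factor.
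\end{abstract}

\section{Introduction}

A causal graph determines whether an interventional mean is identified. It also determines how best to estimate it. For a point intervention, \citet{henckel} in linear models and \citet{rs} in non-parametric models showed that a directed acyclic graph (DAG) singles out an adjustment set $\mathbf O$ of smallest asymptotic variance. Rotnitzky and Smucler also computed the efficiency bound $\sigma^2$ of the model that imposes every conditional independence in the DAG. They showed that $\sigma^2$ can be an arbitrarily small fraction of the variance obtained by adjusting for $\mathbf O$, and they asked for an efficient estimator when some variables are hidden.

Much has been done since. \citet{guo} found the variables that an efficient estimator needs and a g-formula that uses only those. With hidden variables, \citet{bns} obtained efficient influence functions for a subclass of graphs, \citet{phung} studied tangent spaces under ordinary independence constraints, and \citet{nabi} studied Verma constraints. For finite valued variables the nested Markov model is a curved exponential family \citep{er}, and \citet{wei} developed efficient estimators in it for arbitrary graphs. To our knowledge, all these efficiency results hold the graph fixed as $n$ grows.

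This leaves open whether the bound means anything in a large graph, such as a regulatory network or a study with many time points. A graph with $d$ vertices has at least of the order of $d$ unknown parameters, and the available results suggest that $n$ must be much larger than $d$. The known sample sizes for learning an interventional distribution grow at least linearly in $d$ \citep{bhat}. For general functionals of a given finite smoothness, the rate $n^{-1/2}$ is lost before the dimension reaches $n$ \citep{kz}. For Markov decision processes, the finite sample efficiency theorem of \citet{yin} has a remainder that grows with the horizon. In this paper we show that interventional means can be estimated efficiently with $d$ far larger than $n$, and we determine how large $d$ may be.

Our first contribution, in Section \ref{sec:dag}, concerns DAGs without hidden variables. For finite valued variables we bound the mean squared error of the plug-in g-formula by essentially $\sigma^2/n$ plus a second order term free of $d$. The size of the graph enters only through the probability that some configuration of parents is undersampled. For continuous variables we attain the bound when $d$ is below an explicit power of $n$, which may be much larger than $n$.

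Our second and main contribution, in Section \ref{sec:hidden}, concerns graphs with hidden variables. There maximum likelihood can be inefficient when $d/n\to\infty$ and inconsistent when $d/n^2\to\infty$. For finite valued variables and graphs of bounded local size, we construct an estimator of every identified interventional mean that is efficient and asymptotically normal whenever $\log d=o(n)$. It uses all the equality constraints of the model, Verma constraints included.

Our third contribution, in Section \ref{sec:lower}, is a set of lower bounds. They show that $\sigma^2$ remains the right benchmark for finite valued variables in large graphs, and that our conditions on $d$ are essentially necessary.

The results rest on two properties of an interventional mean. It is affine in each mechanism separately, so unbiased estimates of the mechanisms give an unbiased estimate of the mean. It also stays bounded when all mechanisms are changed at once, and this limits the total size of its higher derivatives whatever the value of $d$. When the graph has no edges, the resulting variance calculation is the classical one for multi-sample U-statistics; see \citet{kuntz}. For general graphs we use the revealment argument of \citet{ss} from the theory of noise sensitivity. Other borrowed devices are credited where they appear.

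Section \ref{sec:back} fixes notation and recalls the results that we use. Section \ref{sec:disc} lists open problems. All proofs are in the Appendix.

\section{Background}\label{sec:back}

\subsection{Definitions and notation}

\noindent\textbf{Graphs and data.} The graph $\G$ is known. Its observed vertices $V=\{1,\dots,d\}$ are numbered in topological order, and $\pa(j)$ is the set of parents of $j$. The data are $n\ge2$ independent copies of $X=(X_1,\dots,X_d)\sim P$.

\medskip\noindent\textbf{Kernels.} A kernel $k(dx\mid z)$ assigns a finite signed measure to each $z$. It is a probability kernel if these are probability measures. All our random kernels have bounded total variation, and $\delta_x$ is the point mass at $x$. A linear functional of a kernel is a map
$\ell(k)=\iint\omega(y,x)\,k(dx\mid z(y))\,\nu(dy)$,
with $\omega$ bounded and $\nu$ a finite signed measure. For random kernels of mean zero, $W\preceq W'$ means that $\var\ell(W)\le\var\ell(W')$ for every $\ell$.

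\medskip\noindent\textbf{Multi-affine functions.} A function $\chi(k_1,\dots,k_m)$ is multi-affine if it is affine in each argument. Let $\partial_S\chi(k)[u]$ be its mixed derivative in the arguments $i\in S$, in the directions $u_i$. Then $\chi(k+u)=\sum_S\partial_S\chi(k)[u]$. If the $u_i$ are independent with mean zero, the terms of this sum are uncorrelated. Hence
\begin{equation}\label{eq:hoeff}
E\chi(k+u)=\chi(k),\qquad \var\chi(k+u)=\sum_{S\ne\emptyset}E\big(\partial_S\chi(k)[u]\big)^2 .
\end{equation}

\noindent\textbf{Norms and constants.} We write $|\cdot|$ for the Euclidean norm of a vector or array. Positive constants $c,C$, and those implicit in $O(\cdot)$, may change from line to line. They depend only on the numbers $M$, $s$ and $w$ introduced below, and never on $d$ or $n$.

\subsection{Interventional means in DAGs}

Let $\G$ be a DAG, let $Z_j=X_{\pa(j)}$, and let $P$ factorize into kernels $p_j(dx\mid z)$. An intervention replaces the kernel of each treatment $j\in A\subset V$ by a known probability kernel $g_j(dx_j\mid x_1,\dots,x_{j-1})$. This covers static, dynamic and random regimes with any number of treatments. Put $J=V\setminus A$. The outcome is a known function $f(X)\in[0,1]$, for instance a single coordinate. For kernels $k=(k_j)_{j\in J}$ define the multi-affine function
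\[
\chi(k)=\int f(x)\prod_{j\in J}k_j(dx_j\mid z_j)\prod_{j\in A}g_j(dx_j\mid x_1,\dots,x_{j-1}).
\]
By the g-formula \citep{robins86} the interventional mean is $\chi(P)=\chi(p)$. We write $P^*$ for the law after the intervention, $E^*$ for its expectation, and $v^*=\var_{P^*}f\le1/4$.

Let $\pi_j$ and $\pi^*_j$ be the densities of $Z_j$ under $P$ and $P^*$, and assume that $\Gamma=\sup_{j\in J,z}\pi_j^*(z)/\pi_j(z)$ is finite. The derivative of $\chi$ along a submodel with scores $S_j(X_j,Z_j)$ is $E^*[f\sum_{j\in J}S_j]$. The efficient influence function and the efficiency bound are therefore
\begin{equation}\label{eq:eif}
\psi_P=\sum_{j\in J}\frac{\pi_j^*(Z_j)}{\pi_j(Z_j)}\big\{E^*[f\mid X_j,Z_j]-E^*[f\mid Z_j]\big\},\qquad \sigma^2=\sigma^2(P)=E\psi_P^2 .
\end{equation}
For a point intervention this is the formula of \citet{rs}. The terms in braces are projections of $f$ onto mutually orthogonal subspaces of mean zero functions in $L_2(P^*)$, so $\sigma^2\le\Gamma v^*$.

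\subsection{Models with hidden variables}\label{sec:nested}

Now let $\G$ be the latent projection of a DAG with hidden variables, and let each observed variable take finitely many values, at least two. A \emph{district} $B$ is a connected component of the bidirected edges, and $\fa(B)$ is the union of $B$ and the parents of its members. For $j\in B$ let $Z_j=X_{\fa(B)\cap\{1,\dots,j-1\}}$. In a DAG this agrees with the earlier definition.

A \emph{context} is a pair $\rho=(j,z)$, where $z$ is a value of $Z_j$. Put
\[
\pi_\rho=P(Z_j=z),\qquad\theta_\rho(x)=P(X_j=x\mid Z_j=z).
\]
The \emph{table} $\theta_B$ collects the rows $\theta_\rho$ with $j\in B$. We use three published facts about the nested Markov model of $\G$ \citep{rers}.

\begin{itemize}
\item[(F1)] Its strictly positive laws are the products $\prod_j\theta_{(j,z_j)}(x_j)$ with $\theta_B\in\Theta_B$ for every district. Here $\Theta_B$ is a relatively closed, embedded, real-analytic submanifold of the set of positive tables. Indeed, \citet{er} show that the model factorizes over districts, and parameterize the positive kernels of each district by a polynomial map with a rational inverse.

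\item[(F2)] It contains every observed law generated by the hidden variable DAG, and the two models have the same dimension \citep{evans}. In particular they have the same efficiency bounds at every law interior to the smaller model relative to the larger.

\item[(F3)] Consider the intervention $X_A=a$ and an outcome $f(X_Y)\in[0,1]$, with $Y\subset V\setminus A$. Let $V^*$ be the set of ancestors of $Y$, including $Y$, after $A$ is deleted. If the interventional law of $X_Y$ is identified, then that of $X_{V^*}$ is $\prod_Dq_D$, a product over the districts $D$ of the subgraph on $V^*$ \citep{tian,sp,rers}. Each $q_D$ is a positive rational function of $\theta_B\in\Theta_B$, where $B$ is the district containing $D$. It is a product over $j\in D$ of probability kernels for $x_j$ given the earlier members of $\fa(D)$.
\end{itemize}

Grouping the factors in (F3), with $x_A=a$, we obtain
\begin{equation}\label{eq:id}
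\chi(P)=\chi(k)=\sum_{x_{V^*}}f(x_Y)\prod_Bk_B(x),\qquad k_B=\Psi_B(\theta_B)=\prod_{D\subset B}q_D .
\end{equation}
The pair $(\Theta_B,\Psi_B)$ depends only on the restriction to $\fa(B)$ of the ordered graph, the state spaces, the set $V^*$ and the intervention.

The Fisher information is block diagonal. Its block for $B$ is the inner product
\begin{equation}\label{eq:fisher}
\langle u,v\rangle_B=\sum_{\rho\text{ in }B}\pi_\rho\sum_x\frac{u_\rho(x)v_\rho(x)}{\theta_\rho(x)}
\end{equation}
on arrays whose rows sum to zero. Let $\Pi_B$ be the orthogonal projection, for this inner product, onto the tangent space of $\Theta_B$ at $\theta_B$. Define $v_B$ and the Cram\'er--Rao bound by
\begin{equation}\label{eq:cr}
\langle v_B,u\rangle_B=\partial_B\chi(k)\big[D\Psi_B(\theta_B)\Pi_Bu\big]\ \text{ for all }u,\qquad\sigma^2=\sum_B\langle v_B,v_B\rangle_B .
\end{equation}

\section{Estimation without hidden variables}\label{sec:dag}

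We begin with two lemmas that hold for arbitrary state spaces. The first removes the dependence between estimates computed from the same sample. Let $\mathcal F_j$ be generated by the first $j$ coordinates of all the observations.

\begin{lemma}[Comparison with independent errors]\label{lem:compare}
Let $W_j$, $j\in J$, be independent random kernels of mean zero. Suppose that $\wt k_j$ is $\mathcal F_j$-measurable and that, conditionally on $\mathcal F_{j-1}$, the error $\wt k_j-p_j$ has mean zero and satisfies $\wt k_j-p_j\preceq W_j$. Then $E\chi(\wt k)=\chi(p)$ and $\var\chi(\wt k)\le\var\chi(p+W)$.
\end{lemma}

The second bounds all the interactions between errors at once. Partition the range of each $Z_j$, $j\in J$, into finitely many cells $\rho$, and let $\pi^*_\rho$ be the probability of a cell under $P^*$. The function $\chi$ is multi-affine in the restrictions of the kernels to the cells.

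\begin{lemma}[Remainder free of the dimension]\label{lem:rem}
Let $(W_\rho)$ and $(W^\circ_\rho)$ be two families of independent random kernels of mean zero, one on each cell. Suppose that $p+W^\circ$ consists of probability kernels, that $W_\rho\preceq\lambda_\rho^{1/2}W_\rho^\circ$, and that $\lambda=\max_\rho\lambda_\rho\le1/2$. Then
\[
\var\chi(p+W)\le\sum_\rho\var\big(\partial_\rho\chi(p)[W_\rho]\big)+6\lambda v^*\max_\rho\lambda_\rho\pi^*_\rho .
\]
\end{lemma}

\subsection{Finite valued variables}

Take the cells to be the contexts. Let $\mathcal R$ be the set of contexts with $j\in J$ and $\pi_\rho^*>0$, and let $\alpha=\min_{\rho\in\mathcal R}\pi_\rho$. Let $\wh p$ consist of the empirical conditional frequencies, with arbitrary probability vectors in contexts that were not observed.

\begin{theorem}\label{thm:finite}
If $n\alpha\ge4$, then for every $\eta\in(0,1/2]$
\[
E\{\chi(\wh p)-\chi(P)\}^2\le\frac{\sigma^2}{(1-\eta)n}+\frac{24\,\Gamma v^*}{n^2\alpha}+|\mathcal R|\,e^{-n\alpha\eta^2/2}.
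\]
\end{theorem}

The choice $\eta^2=4\log(n|\mathcal R|)/(n\alpha)$ gives the following consequence.

\begin{corollary}\label{cor}
Along any sequence of problems in which $\Gamma$ is bounded and $n\alpha/\log(n|\mathcal R|)\to\infty$,
\[
nE\{\chi(\wh p)-\chi(P)\}^2\le\sigma^2+o(1).
\]
\end{corollary}

Thus it suffices that each relevant context be observed slightly more than logarithmically often. If alphabets and parent sets are bounded and conditional probabilities are bounded below, then $\alpha$ is bounded below and $\Gamma\le1/\alpha$. The condition then reduces to $\log d=o(n)$. For a Markov decision process with total reward in $[0,1]$, the horizon appears in the remainder only through $|\mathcal R|$, given $\alpha$ and $\Gamma$.

\begin{example}
Consider binary variables, with conditional probabilities bounded below, in the DAG with edges $U_1\to A\to R_1\to\dots\to R_K\to Y$ and $U_i\to R_i$ for all $i$. All variables are observed. The optimal adjustment set is $\mathbf O=\{U_1,\dots,U_K\}$, so the stratified estimator that adjusts for it involves $2^K$ strata. Its asymptotic variance is at least $\sigma^2$. By Corollary \ref{cor}, the estimator that uses the whole graph attains $\sigma^2$ as soon as $n/\log K\to\infty$.
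\end{example}

\begin{example}\label{ex:coins}
Let the graph have no edges, let the $X_j$ be Bernoulli$(1/3)$, and let $f$ be the indicator that $\sum_jX_j>d/3$. If $d/n\to\infty$, the Hellinger affinity between the fitted law and $P$ tends to zero. Nevertheless $\chi(\wh p)$ is efficient. Unbiasedness is essential here. Adding one fictitious success and one failure to each count shifts the mean of each estimate by $1/\{3(n+2)\}$. By \eqref{eq:hoeff}, the resulting estimator tends to $1$ when $d/n^2\to\infty$, whereas $\chi(P)\to1/2$.
\end{example}

\subsection{Continuous variables}

Fix $s>0$, an integer $w\ge1$, and $M\ge4$.

\begin{assumption}\label{ass}
For every $j\in J$ the following hold.
\begin{enumerate}
\item $Z_j$ takes values in $\mathcal S_j\times[0,1]^{w_j}$, where $\mathcal S_j$ has at most $M$ elements and $w_j\le w$. With respect to the uniform law, $1/M\le\pi_j\le M$ and $\pi_j^*\le M$.
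\item The kernel $p_j$ has a density $p_j(x\mid z)\in[1/M,M]$ with respect to a probability measure $\mu_j$. For every $x$, its H\"older norm of order $s$ in the continuous coordinates of $z$ is at most $M$.
\end{enumerate}
\end{assumption}

No smoothness is required of $f$, of the treatment mechanisms, or of $p_j(x\mid z)$ as a function of $x$.

Let $1/h=\lfloor(n/\log^2n)^{1/w}\rfloor$. A cell is the product of a point of $\mathcal S_j$ and a cube of the grid of side $h$. In a cell $\rho$, let $\phi$ be a basis of the polynomials of degree less than $s$, and estimate the kernel by least squares:
\[
\wh k_j(dx\mid z)=\sum_{i:\,Z_{ij}\in\rho}\phi(z)^\top\wh G_\rho^{-1}\phi(Z_{ij})\,\delta_{X_{ij}}(dx),\qquad\wh G_\rho=\sum_{i:\,Z_{ij}\in\rho}\phi(Z_{ij})\phi(Z_{ij})^\top .
\]
Here $i$ indexes the observations, and the result does not depend on the basis. Let $\wh\chi=\chi(\wh k)$, or $\wh\chi=1/2$ if some $\wh G_\rho$ is singular.

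\begin{theorem}\label{thm:cont}
Suppose that $d=o\{n^{2s/w-1}(\log n)^{-4s/w}\}$. For every fixed $T>0$,
\[
E\min\big[n\{\wh\chi-\chi(P)\}^2,\,T\big]\le\sigma^2+o(1),
\]
uniformly over DAGs, interventions, outcomes and laws that satisfy Assumption \ref{ass}.
\end{theorem}

When $s>w$, the number of unknown functions may therefore exceed the sample size by a power of $n$.

\section{Estimation with hidden variables}\label{sec:hidden}

We return to the setting of Section \ref{sec:nested}.

\begin{definition}[Locally bounded model]
Suppose that $X_{\fa(B)}$ takes at most $M$ values for every district $B$. Then $\mathcal P(\G,M)$ is the set of nested Markov laws whose tables have all entries at least $1/M$.
\end{definition}

The number of districts, the number of treatments, the number of children of a vertex and the depth of the graph are unrestricted. In this model the plug-in estimator no longer suffices, because $\Psi_B$ may involve ratios.

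\begin{example}[Failure of maximum likelihood]
Take an odd number $K=d/4$ of disjoint copies of the binary graph with edges $U\to A_1\to A_2\to Y$, $A_1\to Y$, $U\leftrightarrow A_2$ and $U\leftrightarrow Y$. Set all treatments to $1$. The nested model of one copy is saturated, and the interventional probability of $Y=1$ is
\[
q=\frac{t_0\beta_0+t_1\beta_1}{t_0+t_1},\qquad
\begin{aligned}
t_u&=P(U=u)\,P(A_2=1\mid U=u,A_1=1),\\
\beta_u&=P(Y=1\mid U=u,A_1=A_2=1).
\end{aligned}
\]
Let $P(U=1)=1/3$ and let $A_1$ be a fair coin. Let $P(A_2=1\mid U=u,A_1=1)=(1+u)/4$ and $\beta_u=(1+u)/3$. Then $t_0=t_1=1/6$ and $q=1/2$. The empirical versions of $t_0$ and $t_1$ have exponentially small bias and asymptotic variances $19/(72n)$ and $16/(72n)$. A second order expansion gives $E\wh q=1/2+1/(16n)+o(1/n)$.

Let $f$ indicate that most of the $K$ outcomes equal $1$. By \eqref{eq:hoeff}, the maximum likelihood estimator of $\chi(P)=1/2$ has mean $P\{\mathrm{Bin}(K,E\wh q)>K/2\}$. Its bias is thus of order $\min(1,\sqrt d/n)$.
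\end{example}

\subsection{A bound on the derivatives of the interventional mean}

Call a function of $x_{\fa(B)\cap V^*}$ a \emph{causal kernel} for $B$ if it is a product, over $j\in B\cap V^*$, of probability kernels for $x_j$ given the earlier members of $\fa(B)\cap V^*$. By (F3), $\Psi_B(\theta_B)$ is a causal kernel.

The causal kernels are the non-negative elements of an affine space $\mathcal A_B$, which is defined by two conditions. First, the sum over $x_{B\cap V^*}$ is one. Second, for each $j\in B\cap V^*$, the sum over the variables of $B\cap V^*$ after $j$ depends on no variable after $j$. The factors are recovered as ratios of consecutive sums. We regard $\chi$ in \eqref{eq:id} as a multi-affine function on $\prod_B\mathcal A_B$.

\begin{lemma}\label{lem:parseval}
Let $k\in\prod_B\mathcal A_B$ have all entries at least $b>0$. Then
\[
\sum_{S\neq\emptyset}(b^2/M)^{|S|}\,|\partial_S\chi(k)|^2\le1/4 .
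\]
Consequently $\chi$ and its gradient are Lipschitz, for the Euclidean norm, on the set of such $k$. The Lipschitz constants depend only on $b$ and $M$.
\end{lemma}

\subsection{The estimator}

In view of \eqref{eq:hoeff} and Lemma \ref{lem:parseval}, we need estimates of the $k_B$ that are independent, efficient and very nearly unbiased. Lemma \ref{lem:compare} does not apply, because two districts may each contain a parent of the other. We obtain independence by discarding a small fraction of the observations in each context. We remove bias by estimating each term of a Taylor series from disjoint groups of observations, a method that goes back to work described by \citet{nem}; see also \citet{kl}.

Let $\Theta_B^M$ be the compact set of tables in $\Theta_B$ with entries at least $1/M$. Let $r_B$ be the Euclidean nearest point map onto $\Theta_B$, which is analytic on a neighborhood of $\Theta_B^M$. For a constant $C_0\ge1$ put
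\[
\eta=C_0\left\{\frac{\log(dn)}n\right\}^{1/3},\qquad L=\lceil3\log_2(dn)\rceil .
\]

\begin{enumerate}
\item \emph{Pilot.} From the first $\lceil\eta n\rceil$ observations compute the frequencies $\wt\pi_\rho$ and the empirical tables. Let $\wt\theta_B$ be a point of $\Theta_B^M$ nearest to the empirical table. Let $\wt\Pi_B$ be the projection $\Pi_B$ computed at $(\wt\theta,\wt\pi)$. Define
\[
H_B(\vartheta)=\Psi_B\{r_B(\vartheta)\}+D\Psi_B(\wt\theta_B)\,\wt\Pi_B\{\vartheta-r_B(\vartheta)\}.
\]

\item \emph{Truncation.} For each context $\rho=(j,z)$ put $m_\rho=\lfloor(1-4\eta)n\wt\pi_\rho\rfloor$. Retain the values of $X_j$ in the first $m_\rho$ of the remaining observations that have $Z_j=z$.

\item \emph{Bias removal.} For each $l=1,\dots,L$, split the retained values of every context into $l$ disjoint groups of size $\lfloor m_\rho/l\rfloor$. Let $\wh\theta^{\,l,i}_B$ be the empirical table of the $i$th groups, and set
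\[
\wh k_B=H_B(\wt\theta_B)+\sum_{l=1}^L\frac1{l!}D^lH_B(\wt\theta_B)\big[\wh\theta_B^{\,l,1}-\wt\theta_B,\dots,\wh\theta_B^{\,l,l}-\wt\theta_B\big].
\]

\item \emph{Output.} Put $\wh\chi=\chi(\wh k)$. Compute $\wh\sigma^2$ from \eqref{eq:fisher} and \eqref{eq:cr} with $(\wt\theta,\wt\pi,\wh k)$ in place of $(\theta,\pi,k)$.
\end{enumerate}

The procedure \emph{fails} if some $m_\rho<L$, if some context occurs fewer than $m_\rho$ times in step 2, or if some $\wh k_B$ has a negative entry. In that case we put $\wh\chi=1/2$ and $\wh\sigma=1$.

\begin{theorem}[Efficiency with exponentially many variables]\label{thm:main}
For every $M$ there are constants $C_0$, $c$ and $C$ such that the following holds whenever $\eta\le c$. For every graph $\G$, every identified interventional mean as in (F3), and every $P\in\mathcal P(\G,M)$, we have $\sigma^2\le C$ and
\[
nE\{\wh\chi-\chi(P)\}^2\le\sigma^2+C\eta .
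\]
Furthermore, if $\sigma>0$ and $\Phi$ is the standard normal distribution function,
\[
\sup_t\Big|P\big[\sqrt n\{\wh\chi-\chi(P)\}\le t\wh\sigma\big]-\Phi(t)\Big|\le C(\eta/\sigma)^{2/3}.
\]
\end{theorem}

Steps 1--3 treat one district at a time. The sum in \eqref{eq:id} has exponentially many terms, but it need not be evaluated exactly. Unless the procedure fails, $\prod_B\wh k_B$ is a probability law that can be sampled vertex by vertex. Averaging $f$ over $n^2$ draws adds at most $1/(4n^2)$ to the mean squared error.

\section{Lower bounds}\label{sec:lower}

The usual local asymptotic minimax theorem concerns a fixed model. The next result shows that $\sigma^2$ is a lower bound uniformly in the size of the graph.

\begin{theorem}\label{thm:local}
Let $n\ge C$, and let $P\in\mathcal P(\G,M)$ have all table entries at least $2/M$. Every estimator $\wh\chi$ satisfies
\[
\sup_{P'}\,nE_{P'}\{\wh\chi-\chi(P')\}^2\ge\sigma^2(P)-Cn^{-1/3},
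\]
where $P'$ ranges over the laws in $\mathcal P(\G,M)$ within total variation distance $Cn^{-1/3}$ of $P$.
\end{theorem}

Finally, the growth conditions on $d$ cannot be substantially weakened. In both parts of the next theorem the efficiency bound is at most a constant.

\begin{theorem}\label{thm:imposs}
\leavevmode
\begin{enumerate}
\item If $\log d\ge Cn$, there are a DAG $\G$ on $d$ binary variables, a static intervention and an outcome for which every estimator has mean squared error at least $1/5$ at some $P\in\mathcal P(\G,4)$.
\item If $d\ge2$ and $d/n^{2s/w-1}\to\infty$, there are DAGs, interventions and outcomes for which every sequence of estimators satisfies
\[
\liminf_n\,\sup_PP\big\{\sqrt n\,|\wh\chi-\chi(P)|>T\big\}\ge1/4\quad\text{for all }T.
\]
The supremum is over the laws that satisfy Assumption \ref{ass}.
\end{enumerate}
\end{theorem}

\section{Discussion}\label{sec:disc}

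Our results leave the following questions unanswered.
\begin{enumerate}
\item Theorem \ref{thm:main} requires finite valued observed variables, and Theorem \ref{thm:cont} excludes hidden ones. What is the critical number of vertices when continuous and hidden variables are both present?
\item The examples in Theorem \ref{thm:imposs} intervene on about half of the vertices. Can the conditions on $d$ be relaxed for a single binary treatment?
\item The constants in Theorem \ref{thm:main} come from a compactness argument. How fast may the districts grow with $n$?
\item The kernels in Theorem \ref{thm:cont} are signed, so the estimator cannot be evaluated by direct simulation. Can the same threshold be reached in polynomial time?
\item How much of the gain remains when the graph must be learned from the same data?
\end{enumerate}

\section{Appendix}

\subsection{Proofs of results in Section \ref{sec:dag}}

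\begin{proof}[Proof of Lemma \ref{lem:compare}]
Take $W$ independent of the data. Let $T_j$ be the value of $\chi$ with $\wt k_i$ at the vertices $i\le j$ and $p_i+W_i$ at the vertices $i>j$. For $j\in A$ we have $T_j=T_{j-1}$. For $j\in J$, condition on $\mathcal F_{j-1}$ and $(W_i)_{i>j}$. Then $T_j=\ell(\wt k_j)$ and $T_{j-1}=\ell(p_j+W_j)$ for one and the same linear functional $\ell$. The two have the same conditional mean, and the conditional variance of the first is no larger. Hence $ET_j=ET_{j-1}$ and $ET_j^2\le ET_{j-1}^2$. Since $T_d=\chi(\wt k)$ and $T_0=\chi(p+W)$, the lemma follows from \eqref{eq:hoeff}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rem}]
Put $F_S=\partial_S\chi(p)[W^\circ]$ and $\pi^*_S=\sum_{\rho\in S}\pi_\rho^*$. We first show that, for all $m\ge1$ and $\varepsilon>0$,
\begin{equation}\label{eq:reveal}
Q:=\sum_{|S|=m}\frac{EF_S^2}{\pi_S^*+\varepsilon}\le v^* .
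\end{equation}
This is a weighted form of the inequality of \citet{ss}, and we follow their argument.

Generate $X$ in topological order, using $g_j$ at treatments and $p_j+W^\circ$ elsewhere, with the help of auxiliary random numbers. At vertex $j$, read $W_\rho^\circ$ only for the cell $\rho$ that contains $Z_j$. Then $X\sim P^*$, the cell $\rho$ is read with probability $\pi_\rho^*$, and
\[
E[f(X)\mid W^\circ]=\chi(p+W^\circ)=\sum_SF_S .
\]
Let $\mathcal H$ be generated by the auxiliary random numbers and the kernels that were read. Given $\mathcal H$, the unread kernels are independent and have their original laws.

Put $N=\sum_{|S|=m}F_S/(\pi_S^*+\varepsilon)$. Since $X$ is $\mathcal H$-measurable,
\[
Q^2=\big(E[\{f(X)-\chi(p)\}N]\big)^2\le v^*\,E\big[E(N\mid\mathcal H)^2\big].
\]
Given $\mathcal H$, the terms $F_S$ with $S$ entirely unread have mean zero and are mutually orthogonal. They are also orthogonal to the remaining terms of $N$, each of which depends on fewer than $m$ unread kernels. Therefore
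\[
\var(N\mid\mathcal H)\ge\sum_{|S|=m,\ S\text{ unread}}\frac{EF_S^2}{(\pi_S^*+\varepsilon)^2}.
\]
Take expectations and subtract from $EN^2$. Some cell of $S$ is read with probability at most $\pi_S^*$, so $E[E(N\mid\mathcal H)^2]\le Q$. This proves \eqref{eq:reveal}.

Next, replacing one argument at a time gives
$E(\partial_S\chi(p)[W])^2\le EF_S^2\prod_{\rho\in S}\lambda_\rho$.
For $|S|=m$ we also have
$\pi_S^*\prod_{\rho\in S}\lambda_\rho\le m\lambda^{m-1}\max_\rho\lambda_\rho\pi_\rho^*$.
Letting $\varepsilon\to0$ in \eqref{eq:reveal}, the sets of size $m$ contribute at most $v^*m\lambda^{m-1}\max_\rho\lambda_\rho\pi_\rho^*$ to the variance in \eqref{eq:hoeff}. Finally, $\sum_{m\ge2}m\lambda^{m-1}=(1-\lambda)^{-2}-1\le6\lambda$ for $\lambda\le1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $N_\rho$ be the number of observations in context $\rho$. As in \citet{xie} and \citet{yin}, we replace undersampled rows by the truth. Put $\wt k_\rho=\wh p_\rho$ if $\rho\in\mathcal R$ and $N_\rho\ge(1-\eta)n\pi_\rho$, and $\wt k_\rho=p_\rho$ otherwise.

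By Chernoff's inequality, all $\rho\in\mathcal R$ meet this threshold outside an event of probability at most $|\mathcal R|e^{-n\alpha\eta^2/2}$. When they do, each such $\wh p_\rho$ is almost surely supported within the support of $p_\rho$. By induction on $j$, the fitted interventional law then visits only contexts in $\mathcal R$, and $\chi(\wh p)=\chi(\wt k)$. On the exceptional event the squared error is at most one.

For $\rho\in\mathcal R$ take independent $\xi_\rho\sim p_\rho$ and set
\[
W_\rho^\circ=\delta_{\xi_\rho}-p_\rho,\qquad\lambda_\rho=\frac1{(1-\eta)n\pi_\rho},\qquad W_\rho=\lambda_\rho^{1/2}W_\rho^\circ .
\]
Set all three to zero for the other contexts. Given $\mathcal F_{j-1}$, the rows of $\wt k_j$ are independent and unbiased. The covariance of a row is either zero or $1/N_\rho\le\lambda_\rho$ times that of $W_\rho^\circ$. Moreover $\lambda\le2/(n\alpha)\le1/2$. Thus Lemmas \ref{lem:compare} and \ref{lem:rem} apply. For $\rho=(j,z)$,
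\[
\partial_\rho\chi(p)[W^\circ_\rho]=\pi_\rho^*\big\{E^*[f\mid X_j=\xi_\rho,Z_j=z]-E^*[f\mid Z_j=z]\big\}.
\]
By \eqref{eq:eif}, the first order terms in Lemma \ref{lem:rem} add up to $\sigma^2/\{(1-\eta)n\}$. Since $\lambda_\rho\pi_\rho^*\le2\Gamma/n$, the remainder is at most $24\Gamma v^*/(n^2\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Put $\varepsilon=\sqrt d\,h^s$ and $\eta=(\log n)^{-1/4}$. The hypothesis gives $n\varepsilon^2\to0$. Throughout, $n$ is large.

\medskip\noindent\textbf{Step 1: approximation.} On each cell let $p_j'(x\mid\cdot)$ be the $L_2$ projection, for Lebesgue measure, of $p_j(x\mid\cdot)$ onto the polynomials of degree less than $s$. Then $|p'_j-p_j|\le Ch^s$. The projection is linear and preserves constants, so $p_j'$ is a probability kernel. Let $P'$ and $P'^*$ be obtained from $P$ and $P^*$ by using $p'_j$ for $j\in J$. By the chain rule, both Kullback--Leibler divergences are at most $C\varepsilon^2$. Hence the total variation distance between $P^n$ and $P'^n$ tends to zero, and $|\chi(p')-\chi(p)|\le C\varepsilon$. The Hellinger distance between $P^*$ and $P'^*$ is also at most $C\varepsilon$. Therefore a cell of vertex $j$ satisfies
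\begin{equation}\label{eq:cell}
P'^*(Z_j\in\rho)\le2\pi^*_\rho+C\varepsilon^2\le Ch^{w_j}.
\end{equation}
Let $p_\rho$ be the density $p_j(\cdot\mid z)$ at the center of $\rho$. On $\rho$, the ratio of any two of $p_j$, $p_j'$ and $p_\rho$ is at most $1+\eta$.

\medskip\noindent\textbf{Step 2: comparison.} Choose the basis $\phi=(\phi_a)$ of each cell to be orthonormal in $L_2(\pi_j)$. Then $|\phi|^2\le Ch^{-w_j}$. By Bernstein's inequality, the matrix inequality $\wh G_\rho\ge nI/(1+\eta)$ fails with probability at most $C\exp\{-c(\log n)^{3/2}\}$. The number of cells is polynomial in $n$, so with $P$-probability tending to one it holds in every cell. Let $\wt k$ equal $\wh k$ on the cells where it holds, and $p'$ on the others. Because the loss is bounded, Step 1 reduces the theorem to
\begin{equation}\label{eq:goal}
nE_{P'}\{\chi(\wt k)-\chi(p')\}^2\le\sigma^2+o(1).
\end{equation}

Least squares reproduces polynomials, so $\wt k_j$ has conditional mean $p_j'$ under $P'$ given $\mathcal F_{j-1}$. Its restrictions to the cells are conditionally independent. Given a linear functional $\ell$ on a cell, put $b_a(x)=\ell(\phi_a\delta_x)$. Then $\ell(\wh k)=\sum_i\phi(Z_{ij})^\top\wh G_\rho^{-1}b(X_{ij})$. When the matrix inequality holds, the conditional variance of this sum is at most
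\[
(1+\eta)\tr\big(\wh G_\rho^{-1}\cov_{p_\rho}b\big)\le\frac{(1+\eta)^2}n\sum_a\var_{p_\rho}b_a .
\]
Thus Lemma \ref{lem:compare} applies at $P'$ with
\[
W_\rho=\frac{1+\eta}{\sqrt n}\sum_a\phi_a(z)(\delta_{\xi_{\rho a}}-p_\rho),\qquad\xi_{\rho a}\sim p_\rho\ \text{independent}.
\]

\medskip\noindent\textbf{Step 3: higher order terms.} Rescale the cell to the unit cube, and let $\beta_1,\dots,\beta_K\in[0,1]$ be the monomials of degree less than $s$. Put
$W_\rho^\circ=(2K)^{-1}\sum_a\beta_a(z)(\delta_{\xi_{\rho a}}-p_\rho)$.
Since $p'_j\ge p_\rho/2$, the kernel $p'_j+W_\rho^\circ$ is a probability kernel. The matrix that expresses $\phi$ in terms of $\beta$ has squared norm at most $Ch^{-w_j}$. Hence $W_\rho\preceq\lambda_\rho^{1/2}W_\rho^\circ$ with $\lambda_\rho=C/(nh^{w_j})\le C/\log^2n$. By \eqref{eq:cell}, the remainder in Lemma \ref{lem:rem}, applied at $p'$, is $O\{1/(n\log^2n)\}$.

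\medskip\noindent\textbf{Step 4: first order terms.} Let $t_{\rho a}(x)=\partial_\rho\chi(p')[\phi_a(\delta_x-p_\rho)]$, which has mean zero under $p_\rho$. Put $\tau^2=\sum_{\rho,a}E_{p_\rho}t_{\rho a}^2$. The first order terms add up to $(1+\eta)^2\tau^2/n$. Since $\sigma$ is bounded, it remains to show that $\tau\le\sigma+o(1)$.

Assume $\tau>0$. Define
\[
u_j(x\mid z)=\frac1\tau\sum_a\phi_a(z)t_{\rho a}(x)p_\rho(x)\ \text{ for }z\in\rho,\qquad S=\sum_{j\in J}\frac{u_j}{p_j},\qquad S'=\sum_{j\in J}\frac{u_j}{p_j'} .
\]
The derivative of $\chi$ at $p'$ in the direction $u$ is $\tau=E_{P'^*}[fS']$. The summands of $S$ are martingale differences under $P$ and $P^*$, and those of $S'$ are martingale differences under $P'^*$. Orthonormality gives $E_PS^2\le1+\eta$, so
\[
E^*[fS]=E_P[\psi_PS]\le\sigma(1+\eta)^{1/2}.
\]
By \eqref{eq:cell} and the bound on $\phi$, both $E^*S^2=\sum_jE^*(u_j/p_j)^2$ and $E_{P'^*}S'^2$ are at most $C$. Also $|S-S'|\le Ch^s\sum_j|u_j/p_j|$, which gives $E^*(S-S')^2\le C\varepsilon^2$.

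Let $q$ and $q'$ be densities of $P^*$ and $P'^*$. Then
\[
Sq-S'q'=(S\sqrt q+S'\sqrt{q'})(\sqrt q-\sqrt{q'})+(S-S')\sqrt{qq'} .
\]
Multiply by $f$, integrate and apply the Cauchy--Schwarz inequality. This yields $|E^*[fS]-\tau|\le C\varepsilon$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:hidden}}

\begin{proof}[Proof of Lemma \ref{lem:parseval}]
Districts for which $\mathcal A_B$ is a point play no role. For the others, independently, let $u_B=\pm be$. Here the sign is fair and $e$ is drawn uniformly from an orthonormal basis of the direction space of $\mathcal A_B$. The covariance of $u_B$ is a multiple of the identity, and the multiple is at least $b^2/M$.

Each $k_B+u_B$ is non-negative and is therefore a causal kernel. A product of causal kernels contains one probability kernel for each vertex of $V^*$ given earlier vertices, so it is a probability law. Thus $\chi(k+u)\in[0,1]$, its variance is at most $1/4$, and \eqref{eq:hoeff} gives the inequality.

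The terms with $|S|=1$ bound the gradient. The terms with $|S|=2$ bound the Hessian, whose diagonal blocks vanish. The Lipschitz properties follow because the set of such $k$ is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: uniform constants.} For given $M$ there are only finitely many pairs $(\Theta_B,\Psi_B)$. By compactness, the entries of $\Psi_B$ on $\Theta_B^M$ are at least $2b$, for some $b>0$ depending only on $M$. Likewise, the Taylor series of $r_B$ and $\Psi_B\circ r_B$ at points of $\Theta_B^M$ converge to these functions on balls of a fixed radius. Their $l$th coefficients have multilinear norm at most $C^{l+1}$, by the Cauchy estimates.

Every conditional probability of a variable given its predecessors is at least $1/M$, and $Z_j$ has at most $\log_2M$ coordinates. Hence $\pi_\rho\ge c$, and the norms in \eqref{eq:fisher} are uniformly equivalent to the Euclidean norm. The matrix $D\Psi_B(\theta_B)\Pi_B$ is a bounded Lipschitz function of $\theta_B\in\Theta_B^M$ and of the weights $\pi_\rho$, as long as these are bounded below. By Lemma \ref{lem:parseval},
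$\sigma^2\le C\sum_B|\partial_B\chi(k)|^2\le C$.

\medskip\noindent\textbf{Step 2: independence.} There are at most $Md$ contexts. By Hoeffding's inequality, the pilot satisfies
\begin{equation}\label{eq:pilot}
|\wt\pi_\rho/\pi_\rho-1|\le\eta\quad\text{and}\quad|\wt\theta_B-\theta_B|\le\eta\qquad\text{for all }\rho\text{ and }B,
\end{equation}
outside an event of probability $Cd\,e^{-cn\eta^3}$. Until Step 6 we condition on a pilot that satisfies \eqref{eq:pilot}. Then
\[
m_\rho=\{1+O(\eta)\}n\pi_\rho,\qquad2L\le m_\rho\le(1-3\eta)n\pi_\rho,\qquad L/n\le C\eta^3 .
\]

We construct the remaining observations as is done for Markov chains \citep{bill}. Attach to each context $\rho$ an infinite list $\xi_{\rho1},\xi_{\rho2},\dots$ of draws from $\theta_\rho$, with all draws independent. Generate the observations one after another, each in topological order. Whenever context $\rho$ occurs, use the first unused entry of its list. The resulting observations are independent with law $P$.

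There are at least $(1-2\eta)n$ of them. By Chernoff's inequality, every context occurs at least $m_\rho$ times, outside an event of probability $Cd\,e^{-cn\eta^2}$. When this happens, the retained values are exactly $\xi_{\rho1},\dots,\xi_{\rho m_\rho}$. In Steps 3--5 we therefore analyze the $\wh k_B$ computed from these list entries, without conditioning on that event. They are independent across districts.

\medskip\noindent\textbf{Step 3: one district.} The map $H_B$ takes values in $\mathcal A_B$, so $\wh k_B\in\mathcal A_B$. Since $r_B(\theta_B)=\theta_B$, we have $H_B(\theta_B)=k_B$. The range of $Dr_B(\wt\theta_B)$ is the tangent space, on which $\wt\Pi_B$ is the identity. Hence
\[
DH_B(\wt\theta_B)=D\Psi_B(\wt\theta_B)\wt\Pi_B=D\Psi_B(\theta_B)\Pi_B+O(\eta).
\]
For fixed $l$ the tables $\wh\theta_B^{\,l,i}$ are independent with mean $\theta_B$. Therefore $\bar k_B:=E\wh k_B$ is the Taylor polynomial of $H_B$ of degree $L$, evaluated at $\theta_B$. For small $\eta$,
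\begin{equation}\label{eq:bias}
|\bar k_B-k_B|\le\sum_{l>L}C^{l+1}\eta^l\le C2^{-L}\le C(dn)^{-3}.
\end{equation}

Moreover $E|\wh\theta_B^{\,l,i}-\theta_B|^2\le Cl/n$ and $E|\wh\theta_B^{\,l,i}-\wt\theta_B|^2\le C\eta^2$. By the Efron--Stein inequality, the $l$th term of $\wh k_B$ has total variance at most $C^{2l+2}\,l\,(Cl/n)(C\eta^2)^{l-1}$. The square roots of these bounds, summed over $l\ge2$, are at most $C\eta/\sqrt n$. Writing $\wh\theta_B=\wh\theta_B^{\,1,1}$, we conclude that
\begin{equation}\label{eq:block}
u_B:=\wh k_B-\bar k_B=D\Psi_B(\theta_B)\Pi_B(\wh\theta_B-\theta_B)+e_B,\qquad Ee_B=0,\qquad E|e_B|^2\le C\eta^2/n .
\end{equation}
In particular $E|u_B|^2\le C/n$.

We also need positivity. Let $a_l=l^{-1}\sum_{i\le l}|\wh\theta_B^{\,l,i}-\wt\theta_B|$. It has mean at most $C\eta$. It depends on at most $Cn$ list entries, and changing one entry changes it by at most $C/n$. By the bounded differences inequality, $a_l\le C\eta$ for all $l$ and all districts, outside an event of probability $dL\,e^{-cn\eta^2}$. The inequality of arithmetic and geometric means then gives
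\[
|\wh k_B-\Psi_B(\wt\theta_B)|\le\sum_{l=1}^LC^{l+1}a_l^{\,l}\le C\eta\le b,
\]
so that every $\wh k_B$ is positive.

\medskip\noindent\textbf{Step 4: all districts together.} By \eqref{eq:bias}, the entries of $\bar k$ are at least $b$. By Lemma \ref{lem:parseval}, the values of $\chi$ at $\bar k$ and $k$ differ by at most $Cn^{-3}$, and so do the gradients. By \eqref{eq:hoeff} and the same lemma,
\[
E\Big(\sum_{|S|\ge2}\partial_S\chi(\bar k)[u]\Big)^2\le\sum_{|S|\ge2}(C/n)^{|S|}|\partial_S\chi(\bar k)|^2\le C/n^2 .
\]
The $e_B$ are independent with mean zero, so
\[
E\Big(\sum_B\partial_B\chi(k)[e_B]\Big)^2\le\frac{C\eta^2}n\sum_B|\partial_B\chi(k)|^2\le\frac{C\eta^2}n .
\]
Combining these bounds with \eqref{eq:cr} and \eqref{eq:block}, we obtain
\begin{equation}\label{eq:lin}
\chi(\wh k)-\chi(P)=\Lambda+R,\qquad\Lambda=\sum_B\langle v_B,\wh\theta_B-\theta_B\rangle_B,\qquad ER^2\le C\eta^2/n .
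\end{equation}
Explicitly,
\[
\Lambda=\sum_\rho\sum_{i\le m_\rho}\frac{\pi_\rho\,v_\rho(\xi_{\rho i})}{m_\rho\,\theta_\rho(\xi_{\rho i})}.
\]
This is a sum of independent terms of mean zero, each bounded by $C\sigma/n$, and its variance is $\{1+O(\eta)\}\sigma^2/n$. By the Berry--Esseen theorem, the distribution function of $\sqrt n\Lambda/\sigma$ is within $C\eta$ of $\Phi$.

\medskip\noindent\textbf{Step 5: the variance estimate.} Apply \eqref{eq:hoeff} to each coordinate of the gradient. With Lemma \ref{lem:parseval} this gives
\[
\sum_BE|\partial_B\chi(\wh k)-\partial_B\chi(\bar k)|^2\le\sum_{|S|\ge2}|S|\,(C/n)^{|S|-1}|\partial_S\chi(\bar k)|^2\le C/n .
\]
By \eqref{eq:cr}, $\sigma$ is the Euclidean norm of the image of the gradient under a block diagonal matrix. The blocks are bounded, and they change by $O(\eta)$ when $(\theta,\pi)$ is replaced by $(\wt\theta,\wt\pi)$. Hence $E(\wh\sigma-\sigma)^2\le C\eta^2$.

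\medskip\noindent\textbf{Step 6: conclusion.} Choose $C_0$ so large that the exceptional events in Steps 2 and 3 have total probability at most $n^{-2}$. Outside them the procedure does not fail and returns the quantities just analyzed. Its output $\wh\chi$ always lies in $[0,1]$. The bound on the mean squared error now follows from \eqref{eq:lin} and $\sigma\le C$.

For the second assertion put $\gamma=(\eta/\sigma)^{2/3}$, which we may assume to be at most $1/2$. By Chebyshev's inequality, each of $\sqrt n|R|/\sigma$ and $|\wh\sigma/\sigma-1|$ exceeds $\gamma$ with probability at most $C\gamma$. Furthermore $\sup_t|\Phi\{t(1\pm\gamma)\pm\gamma\}-\Phi(t)|\le C\gamma$ and $\eta\le C\gamma$. The assertion follows from the normal approximation in Step 4.
\end{proof}

\subsection{Proofs of results in Section \ref{sec:lower}}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Assume $\sigma>0$ and put $T=n^{-1/3}$. For $|t|\le T$ let $P_t$ have tables $\theta_B(t)=r_B(\theta_B+tv_B/\sigma)$. Since $\sum_B|v_B|^2\le C\sigma^2$, these laws belong to $\mathcal P(\G,M)$ when $n\ge C$, and
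\[
\dot\theta_B(t)=v_B/\sigma+O(T|v_B|/\sigma).
\]
By \eqref{eq:fisher} the Fisher information $I(t)$ of this curve is at most $C$. Thus $P_t$ is within total variation distance $CT$ of $P$, and every $\pi_\rho$ changes by a factor $1+O(T)$. Using \eqref{eq:fisher} again gives $I(t)=1+O(T)$.

The derivative of $\chi(P_t)$ at zero is $\sigma$. The vector of all the $k_B$ moves by $O(T)$ in Euclidean norm along the curve, and so does its derivative in $t$. By Lemma \ref{lem:parseval}, the derivative of $\chi(P_t)$ is $\sigma+O(T)$ throughout.

We apply the van Trees inequality \citep{gl} with the prior density $T^{-1}\cos^2\{\pi t/(2T)\}$. It bounds the Bayes risk below by the squared prior mean of this derivative, divided by the sum of the mean sample information and the information of the prior. The Bayes risk is therefore at least
\[
\frac{\max(\sigma-CT,0)^2}{n(1+CT)+CT^{-2}}\ge\frac{\sigma^2-Cn^{-1/3}}n .\qedhere
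\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:imposs}]
Let $K$ be the largest odd integer not exceeding $d/2$. In both parts the DAG consists of $K$ disjoint edges $A_b\to Y_b$. Any remaining vertices are isolated fair coins.

\medskip\noindent\textbf{Proof of part (1).} We use priors with matching moments, as in \citet{lns}. Let
\[
P(A_b=1)=t_b,\qquad P(Y_b=1\mid A_b=1)=\frac1{4t_b},\qquad P(Y_b=1\mid A_b=0)=\frac12,
\]
with $t_b\in[1/2,3/4]$. The joint law of $(A_b,Y_b)$ is affine in $t_b$, so the likelihood of $n$ observations is a polynomial of degree at most $n$ in each $t_b$.

Put $e_n=1/\{4(n+1)\}$ and $x_i=1/2+ie_n$ for $i=0,\dots,n+1$. Under the first prior the $t_b$ are independent and equal $x_i$ with probability $2^{-n}\binom{n+1}i$ for even $i$. The second prior is defined in the same way with odd $i$. A finite difference of order $n+1$ annihilates polynomials of degree $n$. Hence the data have the same law under both priors. The prior means of $1/(4t_b)$ differ by
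\[
\Delta=\frac{(n+1)!\,e_n^{\,n+1}}{2^{n+2}\prod_ix_i}\ge\frac12(8e)^{-(n+1)} .
\]
Set every treatment to $1$. Let $f$ indicate that the average of the $Y_b$ exceeds the midpoint of these two means. Averaged over either prior, the interventional outcomes are independent Bernoulli variables. By Hoeffding's inequality, the prior means of $\chi(P)$ differ by at least $1-2e^{-K\Delta^2/2}$, which exceeds $0.98$ if $\log d\ge Cn$. Since any estimator has the same law under both priors, its mean absolute error is at least $0.49$ under one of them. Its mean squared error then exceeds $1/5$.

\medskip\noindent\textbf{Proof of part (2).} We use a random sign construction of the kind in \citet{rtlv}. Let $A_b\in[0,1]^w$, and let the intervention draw $A_b$ uniformly. Fix a non-zero smooth function $\beta$ with compact support in $(0,1)^w$ and $|\beta|\le1$, which changes sign when the first coordinate is reflected about $1/2$. Put $1/h=\lceil(dn^2)^{1/(2s+w)}\rceil$. For each $b$, let $\zeta_b$ be the sum of copies of $\beta$ rescaled to the cubes of side $h$ and multiplied by independent fair signs.

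Under both hypotheses $A_b$ has density $1+\zeta_b/2$. Under the null hypothesis $Y_b$ is an independent fair coin. Under the alternative,
\[
P(Y_b=1\mid A_b=z)=\frac12+\frac\tau2\cdot\frac{\zeta_b(z)}{1+\zeta_b(z)/2},\qquad\tau=c_1h^s .
\]
For a small constant $c_1$, Assumption \ref{ass} holds for every choice of signs. Under the alternative, $P^*(Y_b=1)=1/2-\kappa\tau$ whatever the signs, where $\kappa=\frac14\int\beta^2/(1-\beta^2/4)>0$.

We bound the Kullback--Leibler divergence of the alternative mixture from the null mixture. The treatment data have the same law under both. Given those data, the signs of different cubes are independent. Suppose that a cube contains a single observation $z$. The posterior weight of its sign is proportional to $1+\zeta_b(z)/2$, so the outcome is a fair coin and contributes nothing. By convexity, a cube with $N\ge2$ observations contributes at most $4N\tau^2$. For each $b$, the expected number of observations that share their cube is at most $n^2h^w$. The divergence is therefore at most $4K\tau^2n^2h^w\le4c_1^2$. For small $c_1$ the total variation distance is at most $1/2$.

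Let $f$ indicate that $\sum_bY_b<K/2$. Under the null hypothesis $\chi(P)=1/2$. The derivative of $P\{\mathrm{Bin}(K,q)<K/2\}$ in $q$ is at most $-c\sqrt K$ when $|q-1/2|\le1/(4\sqrt K)$. Hence, under the alternative, $\chi(P)-1/2\ge c\min(1,\sqrt K\tau)$. Finally,
\[
nK\tau^2\ge c\big(d/n^{2s/w-1}\big)^{w/(2s+w)}\to\infty .
\]
Under one of the two hypotheses, any estimator errs by at least half the separation with probability at least $1/4$. This proves the claim.
\end{proof}

\end{document}
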